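\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\F}{{\mathcal F}}
\let\phi=\varphi

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\title{A short proof of the rate of escape of the conditioned
two-dimensional simple random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the smallest distance to the origin, from time~$n$ on, of the
planar simple random walk conditioned to avoid the origin. We give a short
direct proof of the theorem of Collin and Popov on the lower and upper
envelopes of~$M_n$. It includes the identity
$\limsup M_n/\sqrt{n\ln\ln\ln n}=1$, in which the constant was recently
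found by Popov. The proof stays on the lattice, and needs neither Brownian
motion nor strong approximation.
\\[.3cm]\textbf{Keywords:} random walk, conditioning, transience,
future minimum, Doob's $h$-transform
\\[.3cm]\textbf{AMS 2020 subject classifications:} 60J10, 60G50, 60F15
\end{abstract}

\section{Introduction and main results}
\label{s_intro}

The subject of this note is the two-dimensional simple random walk (SRW)
conditioned never to visit the origin. Comets, Popov and
Vachkovskaia~\cite{CPV16} used it to build two-dimensional random
interlacements, and Chapter~4 of~\cite{P21} surveys its properties. The
walk is transient, but only barely: from distance~$R$ it comes back to
distance~$r$ with probability about $\ln r/\ln R$. As a result, its
\emph{future minimum}~$M_n$, the smallest distance to the origin from
time~$n$ on, grows very irregularly. Popov, Rolla and
Ungaretti~\cite{PRU20} showed that, for $0<\delta<\frac12$, each of the
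inequalities $M_n\le n^\delta$ and $M_n\ge\sqrt n/\ln^\delta n$ a.s.\ holds
infinitely often (i.o.). Collin and Popov~\cite{CP23} then found both
envelopes of~$M_n$. Our purpose is to prove their theorem by elementary
means.

Here are the definitions. Let $S=(S_n)_{n\ge0}$ be the coordinate process
on the space of nearest-neighbour paths in~$\Z^2$, let $(\F_n)$ be its
filtration, and put
\[
 M_n=\min_{m\ge n}|S_m|,
\]
where $|\cdot|$ is the Euclidean norm. Under~$\IP_x$, the process~$S$ is a
SRW started at~$x$; recall that it is recurrent. We normalize its potential
kernel as
\[
 h(x)=\frac\pi2\sum_{n\ge0}\big(\IP_0[S_n=0]-\IP_0[S_n=x]\big).
\]
This function vanishes at the origin, is positive and harmonic elsewhere,
and satisfies
\begin{equation}
\label{eq-h}
 h(x)=\ln|x|+\kappa+O(|x|^{-2}),\qquad x\ne0,
\end{equation}
for a constant~$\kappa$; see Section~4.4 of~\cite{LL10}. The
\emph{conditioned walk} is the Markov chain on $\Z^2\setminus\{0\}$ that
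steps from~$x$ to a neighbour~$y$ with probability $h(y)/(4h(x))$. We
write~$\hP_x$ for its law when it starts at $x\ne0$. Let~$\tau_0$ be the
hitting time of the origin. Multiplying the transition probabilities along
a path shows that, for every $\F_n$-measurable $Y\ge0$,
\begin{equation}
\label{eq-doob}
 \hE_x[Y]=\frac{\IE_x[Y\,h(S_n);\,\tau_0>n]}{h(x)}.
\end{equation}

\begin{theo}
\label{th-main}
For every $x\in\Z^2\setminus\{0\}$, the following statements are true.
\begin{itemize}
\item If $g:\R_+\to\R_+$ is non-increasing, then
\[
 \hP_x\big[M_n\le e^{(\ln n)g(\ln\ln n)}\text{ i.o.}\big]=
 \begin{cases}
 0,&\text{if }\int^\infty g(u)\,du<\infty,\\
 1,&\text{if }\int^\infty g(u)\,du=\infty.
 \end{cases}
\]
\item $\hP_x$-almost surely,
\[
 \limsup_{n\to\infty}\frac{M_n}{\sqrt{n\ln\ln\ln n}}=1.
\]
\end{itemize}
\end{theo}

This contains Theorem~1 of~\cite{CP23}, where $(\ln t)g(\ln\ln t)$ is also
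assumed to be non-decreasing, and the upper limit is shown to be an
unspecified constant $K\in(0,\infty)$. The removal of that assumption and
the value $K=1$ are due to Popov~\cite{P26}. Thus it is the proof, and not
the statement, that is new here.

\subsection{Avoiding a finite set}

As observed in~\cite{CP23}, the origin may be replaced by a finite
set~$A\ni0$. Let~$\tau_A$ be the hitting time of~$A$, let
$q_A(x)=h(x)-\IE_x h(S_{\tau_A})$, and suppose that $q_A(x)>0$.
Summing~\eqref{eq-doob} over the values of~$\tau_A$ gives
$\hP_y[\tau_A=\infty]=q_A(y)/h(y)$ for $y\neq0$. Hence, by~\eqref{eq-doob}
and the Markov property,
\[
 \hP_x[F\mid\tau_A=\infty]=\frac{\IE_x[q_A(S_n);\,F,\,\tau_A>n]}{q_A(x)},
 \qquad F\in\F_n.
\]
The right-hand side defines the SRW conditioned to avoid~$A$. Its law is
therefore absolutely continuous with respect to~$\hP_x$, and
Theorem~\ref{th-main} holds for it too.

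\subsection{Earlier proofs and the present one}

For transient random walks in dimension $d\ge3$, the upper envelope of the
future minimum was obtained by Khoshnevisan, Lewis and Shi~\cite{KLS96}
through Bessel processes and strong approximation. The proof
in~\cite{CP23} also goes through a continuous model. Collin and
Comets~\cite{CC22} had treated the Brownian motion conditioned to avoid a
disk, using a renewal structure that relies on scaling and rotational
invariance. In~\cite{CP23} their results are transferred to the walk by a
coupling, built from KMT approximations~\cite{KMT75} of successive
excursions.

The closest work to ours is~\cite{P26}. There the integral test is proved
directly, for a general class of processes, from return probabilities and
L\'evy's extension of the Borel--Cantelli lemma. An upper bound of order
$\sqrt{n\ln\ln\ln n}$ is also proved directly, from a Gaussian estimate and
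a bound on escape probabilities. We follow these two schemes, with
deterministic times in the first and with the sharp constant in the second.
The second statement of Theorem~\ref{th-main}, however, is obtained
in~\cite[Corollary~6.7]{P26} by first proving it for the diffusion and then
applying the coupling of~\cite{CP23}.

The main point of this note is a direct proof of the lower bound in that
statement. At each time of a geometric sequence we make a \emph{trial},
which succeeds if the walk never returns to a prescribed disk. The trials
are strongly dependent, because one of them may stay undecided for a long
time and then fail. But the probability of such a late failure is bounded
by an explicit multiple of the probability of success
(Lemma~\ref{l-late}). Consequently, the probability that all trials fail is
bounded in terms of the law of the \emph{first} success, and one summation
shows that it is zero. No second moment estimate or zero-one law is needed.
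Decomposing according to a first or last success is a classical device;
see~\cite{JLP08} for its use, with a similar harmonic sum, in the study of
cutpoints.

Apart from the facts about the SRW recalled above, we use only textbook
results: optional stopping, the Borel--Cantelli lemma and L\'evy's
extension of it, and the Berry--Esseen theorem.

\section{Returns to a disk}
\label{s_returns}

\subsection{Notation and hitting probabilities}

The letters $c,C$ denote positive constants that may change from line to
line. These constants, those in $O(\cdot)$, and the thresholds implicit in
the word ``large'' do not depend on the starting point, the times or the
radii, unless we say otherwise. They may depend on the parameters~$\theta$
and~$b$ introduced below. By~\eqref{eq-h}, we have
$c(1+\ln|x|)\le h(x)\le C(1+\ln|x|)$ for $x\ne0$.

For $r\ge0$, let $B(r)=\{z\in\Z^2:|z|\le r\}$ and
\[
 \tau_r=\min\{n\ge0:S_n\in B(r)\},\qquad q_r(x)=h(x)-\IE_x h(S_{\tau_r}).
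\]
The function~$q_r$ vanishes on~$B(r)$ and is harmonic outside it, and
$q_0=h$. Since $\tau_r\le\tau_0$ and $h(0)=0$, formula~\eqref{eq-doob}
gives
\begin{equation}
\label{eq-hit}
 \hP_x[\tau_r=k]=\frac{\IE_x[h(S_k);\,\tau_r=k]}{h(x)},\qquad k\ge0.
\end{equation}
Summing over~$k$ and using recurrence, we recover the known identity
\begin{equation}
\label{eq-escape}
 \hP_x[\tau_r=\infty]=\frac{q_r(x)}{h(x)};
\end{equation}
in particular, $q_r\ge0$. If $|x|>r\ge1$, then
$\max(1,r-1)\le|S_{\tau_r}|\le r$ under~$\IP_x$. For such $x$ and~$r$, it
follows from~\eqref{eq-h} and~\eqref{eq-hit} that
\begin{gather}
 q_r(x)=\ln\frac{|x|}r+O(1/r),\label{eq-q}\\
 c\,\frac{1+\ln r}{h(x)}\le\hP_x[\tau_r<\infty]\le C\,\frac{1+\ln r}{h(x)}.
 \label{eq-return}
\end{gather}
The upper bound in~\eqref{eq-return} is trivially true for $0<|x|\le r$ as
well.

\subsection{A survival estimate and two consequences}

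The following gambler's ruin estimate concerns the unconditioned walk. What
matters is that the bound is proportional to~$q_r(x)$, even for~$x$ next to
the disk.

\begin{lem}
\label{l-survival}
For $0\le r<R$, $|x|>r$ and $n\ge1$,
\[
 \IP_x[\tau_r>n]\,\inf_{|z|>R}q_r(z)\le\Big(1+\frac{(R+1)^2}n\Big)q_r(x).
\]
\end{lem}

\begin{proof}
This is obvious if $|x|>R$. Otherwise, let~$T$ be the exit time from
$B(R)\setminus B(r)$, and let $u=\IP_x[|S_T|>R]$. Optional stopping for the
martingales $q_r(S_{k\wedge T})$ and $|S_k|^2-k$ gives
\[
 u\inf_{|z|>R}q_r(z)\le q_r(x),\qquad
 \IE_xT\le(R+1)^2u+r^2-|x|^2\le(R+1)^2u.
\]
It remains to note that
$\IP_x[\tau_r>n]\le u+\IP_x[T>n]\le u+\IE_xT/n$.
\end{proof}

The first consequence compares returning late with never returning.

\begin{lem}
\label{l-late}
For large~$r$, all $R\ge2r$, $n\ge1$ and $x\ne0$,
\[
 \hP_x[n<\tau_r<\infty]\le
 C\Big(1+\frac{R^2}n\Big)\frac{\ln r}{\ln(R/r)}\;\hP_x[\tau_r=\infty].
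\]
\end{lem}

\begin{proof}
Both sides vanish if $|x|\le r$. If $|x|>r$, then by~\eqref{eq-hit} the
left-hand side is at most $C(\ln r)\,\IP_x[\tau_r>n]/h(x)$. By~\eqref{eq-q},
$q_r\ge\frac12\ln(R/r)$ outside~$B(R)$. Now apply Lemma~\ref{l-survival}
and~\eqref{eq-escape}.
\end{proof}

The second consequence bounds the conditioned walk by the free one.

\begin{lem}
\label{l-compare}
For large~$m$, all $n\ge m$, $x\ne0$ and $f:\Z^2\to[0,\infty)$,
\[
 \hE_x\Big[\frac{f(S_n)}{h(S_n)}\Big]\le
 \frac2{\ln m-3\ln\ln m}\;\max_{|z|\le|x|+m}\IE_zf(S_{n-m}).
\]
\end{lem}

\begin{proof}
Take $r=0$ and $R=\sqrt{m/\ln m}$ in Lemma~\ref{l-survival}. Since
$h\ge\frac12\ln m-\ln\ln m$ outside~$B(R)$, we obtain
\[
 \frac{\IP_x[\tau_0>m]}{h(x)}\le\frac{1+4/\ln m}{\frac12\ln m-\ln\ln m}
 \le\frac2{\ln m-3\ln\ln m},
\]
a uniform version of a classical estimate (cf.~\cite{ET60}).
By~\eqref{eq-doob}, the expectation to be bounded is at most
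$\IE_x[f(S_n);\,\tau_0>m]/h(x)$. The Markov property at time~$m$ completes
the proof.
\end{proof}

\section{The future minimum at a fixed time}
\label{s_fixed}

Write $\phi(n)=\sqrt{n\ln\ln\ln n}$. Three choices of~$f$ in
Lemma~\ref{l-compare} give the three estimates on~$M_n$ that we need.

\begin{lem}
\label{l-fixed}
The following bounds hold for large~$n$ and all $x\ne0$.
\begin{itemize}
\item[(i)] If $r\ge1$, then
 $\displaystyle \hP_x[M_n\le r]\le C\,\frac{1+\ln r}{\ln n}$.
\item[(ii)] If $\theta>1$ and $|x|\le\sqrt n$, then
 $\displaystyle \hP_x[M_n>\theta\phi(n)]\le\frac C{\ln n\,(\ln\ln n)^\theta}$.
\item[(iii)] If $0<\theta<1$, then
 $\displaystyle \hP_x[M_n>\theta\phi(n)]\ge\frac1{\ln n\,\ln\ln n}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By the Markov property and~\eqref{eq-return}, the probability is at
most $C(1+\ln r)\hE_x[1/h(S_n)]$. Apply Lemma~\ref{l-compare} with $f=1$
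and $m=n$.

\smallskip
(ii) Put $r=\theta\phi(n)$ and $\lambda=1/\theta<1$. By~\eqref{eq-escape},
the probability equals $\hE_x[q_r(S_n)/h(S_n)]$. Lemma~\ref{l-compare} with
$f=q_r$ and $m=\lfloor\sqrt n\rfloor$ bounds it by
\[
 \frac C{\ln n}\max_{|z|\le2\sqrt n}\IE_zq_r(S_{n-m}).
\]
Since $r^2\ge n$, for $|y|>r$ we get from~\eqref{eq-q} that
\[
 q_r(y)\le C+\frac{|y|^2-r^2}n\le Ce^{\lambda(|y|^2-r^2)/n}
 =\frac{C\,e^{\lambda|y|^2/n}}{(\ln\ln n)^{\theta}},
\]
and $q_r(y)=0$ for other~$y$. So it suffices to bound
$\IE_ze^{\lambda|S_k|^2/n}$ by a constant, for $k\le n$ and
$|z|\le2\sqrt n$. For $v=(v_1,v_2)\in\R^2$ we have
\[
 \IE_ze^{v\cdot S_k}
 =e^{v\cdot z}\Big(\cosh\frac{v_1+v_2}2\,\cosh\frac{v_1-v_2}2\Big)^k
 \le e^{v\cdot z+n|v|^2/4}.
\]
Substitute $v=\sqrt{2\lambda/n}\,G$, where~$G$ is an independent standard
Gaussian vector in~$\R^2$, and average over~$G$. This gives
\[
 \IE_ze^{\lambda|S_k|^2/n}\le\IE e^{3|G|+\lambda|G|^2/2}<\infty.
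\]

\smallskip
(iii) Let $\eta=(1+\theta)/2$, $r=\theta\phi(n)$, $R=\eta\phi(n)$ and
$m=\lfloor n/\ln n\rfloor$. Let~$p$ be the $\IP_0$-probability that the
first coordinate of~$S_{n-m}$ exceeds~$R$. This coordinate is a sum of
bounded i.i.d.\ centred variables of variance~$\frac12$. By the
Berry--Esseen theorem \cite[Section~XVI.5]{F71}, $p$ differs by
$O(n^{-1/2})$ from the probability that a standard normal variable exceeds
$R\sqrt{2/(n-m)}$. Hence
\[
 p=e^{-(1+o(1))R^2/n}+O(n^{-1/2})=(\ln\ln n)^{-\eta^2+o(1)}.
\]
We have $\IP_z[|S_{n-m}|\le R]\le1-p$ for every~$z$, since by symmetry we
may assume that the first coordinate of~$z$ is non-negative. Apply
Lemma~\ref{l-compare} with $f=h\mathbf 1_{B(R)}$, noting that
$2f\le(\ln n+\ln\ln n)\mathbf 1_{B(R)}$ by~\eqref{eq-h}:
\[
 \hP_x[|S_n|\le R]\le\frac{\ln n+\ln\ln n}{\ln m-3\ln\ln m}\,(1-p)
 \le1-p+C\,\frac{\ln\ln n}{\ln n}\le1-\frac p2.
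\]
Finally, for $|z|>R$, it follows from~\eqref{eq-escape}, \eqref{eq-q}
and~\eqref{eq-h} that
\[
 \hP_z[\tau_r=\infty]\ge\frac{\ln(|z|/r)}{4\ln|z|}
 \ge\frac{\ln(R/r)}{4\ln R}\ge\frac c{\ln n}.
\]
By the Markov property, $\hP_x[M_n>r]\ge cp/\ln n$. This is enough, because
$\eta<1$.
\end{proof}

\section{Proof of Theorem \ref{th-main}}
\label{s_proof}

Fix the starting point $x\ne0$ and abbreviate $\hP=\hP_x$. In this section,
how large an index must be may depend on~$x$.

\begin{proof}[Proof of the first statement]
Let $L\ge2$ be an integer, $n_k=2^{L^k}$, and $g_k=g(\ln\ln n_k)$. The
numbers $\ln\ln n_k$ form an arithmetic progression, so $\sum g_k$ and
$\int^\infty g$ converge or diverge together.

Suppose that they converge. If $M_n\le n^{g(\ln\ln n)}$ for some
$n\in[n_k,n_{k+1}]$, then $M_{n_k}\le n_{k+1}^{g_k}$. By
Lemma~\ref{l-fixed}(i), the latter event has probability at most
$C(1/\ln n_k+Lg_k)$. This is summable, and the Borel--Cantelli lemma
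applies.

Suppose that they diverge. Replacing~$g$ by $\min(g,1)$, we may assume that
$r_k:=n_k^{g_k}\le n_k$. Let $E_k\in\F_{n_{k+1}}$ be the event that the
walk visits~$B(r_k)$ during $[n_k,n_{k+1}]$; it implies $M_{n_k}\le r_k$.
For large~$k$, the position $y=S_{n_k}$ satisfies $|y|\le2n_k$. Also,
$n_{k+1}-n_k\ge n_k^{L-1}$. By~\eqref{eq-return} and
Lemma~\ref{l-fixed}(i),
\[
 \hP[E_k\mid\F_{n_k}]
 \ge\hP_y[\tau_{r_k}<\infty]-\hP_y[M_{n_{k+1}-n_k}\le r_k]
 \ge\Big(c-\frac C{L-1}\Big)\frac{1+\ln r_k}{\ln n_k}
\]
(if $|y|\le r_k$, then $\hP_y[\tau_{r_k}<\infty]=1$ and~\eqref{eq-return}
is not needed). Here $c$ and~$C$ do not depend on~$L$, so for a large
enough~$L$ the right-hand side is at least $cg_k/2$. Thus
$\sum_k\hP[E_k\mid\F_{n_k}]=\infty$ a.s. By L\'evy's extension of the
Borel--Cantelli lemma \cite[Section~12.15]{W91}, this divergence implies
that a.s.\ infinitely many~$E_k$ occur.
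\end{proof}

\begin{proof}[Proof of the second statement]
\emph{Upper bound.} Let $\theta>1$ and $n_k=\lceil\theta^k\rceil$. By
Lemma~\ref{l-fixed}(ii),
$\hP[M_{n_k}>\theta\phi(n_k)]\le C/(k(\ln k)^\theta)$, which is summable.
Since $M$ and~$\phi$ are non-decreasing, a.s.
\[
 \limsup_{n\to\infty}\frac{M_n}{\phi(n)}
 \le\limsup_{k\to\infty}\frac{\theta\phi(n_k)}{\phi(n_{k-1})}=\theta^{3/2}.
\]
Now let $\theta\downarrow1$.

\smallskip
\emph{Lower bound.} Fix $\theta\in(0,1)$ and an integer $b\ge4$, and set
\[
 n_k=b^k,\qquad r_k=\theta\phi(n_k-n_{k-1}).
\]
For large~$k$ we have $r_{k+1}\ge2r_k$. Take a large integer~$m$ and define
\[
 N=\min\{k\ge m:M_{n_k}>r_k\},\qquad\min\emptyset=\infty.
\]
We will prove that $N<\infty$ a.s. As~$m$ is arbitrarily large, this gives
$M_{n_k}>r_k$ i.o., and so $\limsup M_n/\phi(n)\ge\theta\sqrt{1-1/b}$ a.s.
Letting $\theta\uparrow1$ and $b\to\infty$ then finishes the proof.

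For $k\ge m$, say that \emph{trial~$k$ fails} at the first time $n\ge n_k$
with $|S_n|\le r_k$, and that it \emph{succeeds} if there is no such time.
Thus~$N$ is the first successful trial. For $m\le j<l$, consider the events
\begin{align*}
 F_j&=\{\text{trials $m,\dots,j-1$ have all failed by time $n_j$}\}
 \in\F_{n_j},\\
 D_{j,l}&=\{\text{trial $j$ fails at a finite time greater than $n_l$}\}.
\end{align*}
For every $l>m$ we have
\begin{equation}
\label{eq-decomp}
 \{N=\infty\}\subset F_l\cup\bigcup_{j=m}^{l-1}(F_j\cap D_{j,l}).
\end{equation}
Indeed, suppose that all trials fail but~$F_l$ does not occur, and let
$j\in[m,l-1]$ be the first trial that fails after time~$n_l$. The walk
avoids~$B(r_j)$ during $[n_j,n_l]$. The earlier trials have smaller radii,
so they cannot fail in this interval. Since they have failed by time~$n_l$,
they did so before time~$n_j$, and~$F_j$ occurs.

We bound each event on the right of~\eqref{eq-decomp} in terms of the law
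of~$N$. If~$F_l$ occurs and trial $l+1$ succeeds, then $N\in\{l,l+1\}$. By
the Markov property at time~$n_l$ and Lemma~\ref{l-fixed}(iii) with
$n=n_{l+1}-n_l$,
\begin{equation}
\label{eq-free}
 \hP[F_l]\le C\,l\ln l\;\hP\big[N\in\{l,l+1\}\big].
\end{equation}
If~$F_j$ occurs and trial~$j$ succeeds, then $N=j$. Use the Markov property
at time~$n_j$ and Lemma~\ref{l-late} with $r=r_j$, $R=r_l$ and $n=n_l-n_j$.
Here $1+R^2/n\le C\ln\ln l$, $\ln r\le Cj$, and $\ln(R/r)\ge(l-j)\ln2$, so
\begin{equation}
\label{eq-busy}
 \hP[F_j\cap D_{j,l}]\le C\ln\ln l\;\frac j{l-j}\;\hP[N=j].
\end{equation}

Insert~\eqref{eq-free} and~\eqref{eq-busy} into~\eqref{eq-decomp}, divide
by $l\ln l\,\ln\ln l$, and sum over $l>m$. This yields
\[
 \hP[N=\infty]\sum_{l>m}\frac1{l\ln l\,\ln\ln l}
 \le C+C\sum_{j\ge m}\frac{\hP[N=j]}{\ln j}\sum_{l>j}\frac j{l(l-j)}.
\]
The innermost sum telescopes:
\[
 \sum_{l>j}\Big(\frac1{l-j}-\frac1l\Big)=1+\frac12+\dots+\frac1j\le1+\ln j.
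\]
So the right-hand side is finite. The series on the left diverges, and
therefore $\hP[N=\infty]=0$.
\end{proof}

\end{document}
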